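# Algebraic knot concordance groups of all orders, and the kernel of Powell's homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell defined a second order algebraic knot concordance group $\mathcal{AC}_2$ and a homomorphism $\mathcal C/\mathcal F_{1.5}\to\mathcal{AC}_2$. We construct algebraic concordance groups of every order, extend his theorem to them, and show that each order detects infinitely many new independent classes. We also answer his question of how close his homomorphism is to a rational isomorphism: its kernel and its cokernel both have infinite rank.

## 1. Introduction

Let $\mathcal C$ be the topological knot concordance group and $\{\mathcal F_h\}$ its solvable filtration, due to Cochran, Orr and Teichner [COT1]. The quotient $\mathcal C/\mathcal F_{0.5}$ is Levine's algebraic concordance group $\mathcal{AC}_1$. Following [CG, COT1, COT2, CT], Cochran, Harvey and Leidy proved that every $\mathcal F_n/\mathcal F_{n.5}$ has infinite rank [CHL1]. The obstructions involved depend on a sequence of choices. Powell assembled the first two stages into a single group.

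**Theorem (Powell [P1, P2]).** *There is an abelian group $\mathcal{AC}_2$, defined by symmetric Poincaré complexes, and a homomorphism $\mathcal C/\mathcal F_{1.5}\to\mathcal{AC}_2$. The Cochran–Orr–Teichner (COT) obstructions to $(1.5)$-solvability can be extracted from $\mathcal{AC}_2$. There is a surjection $\mathcal{AC}_2\to\mathcal{AC}_1$ whose kernel has infinite rank.*

Powell left three matters open, and I know of no later work resolving them.

- He conjectured that there are similar groups of every order [P1, Appendix A].
- He asked how close his homomorphism is to a rational isomorphism, and for elements of its kernel and cokernel [P2, Question 1.2].
- He expected that knots vanishing in $\mathcal{AC}_2$ have vanishing Casson–Gordon obstructions [P2, §1].

**Theorem A.** *For every $n\ge0$ there is an abelian group $\mathcal A_{n+1}$, defined by symmetric Poincaré complexes over group rings. There are compatible homomorphisms $\kappa_{n+1}:\mathcal C\to\mathcal A_{n+1}$ and $\mathcal A_{n+2}\to\mathcal A_{n+1}$, with the following properties.*

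1. *$\kappa_{n+1}$ factors through $\mathcal C/\mathcal F_{n.5}$.*
2. *Levine's surjection $\mathcal C\to\mathcal{AC}_1$ factors through $\kappa_{n+1}$. A knot vanishing in $\mathcal A_2$ vanishes in $\mathcal{AC}_2$.*
3. *The COT obstructions to $(n.5)$-solvability are defined algebraically for every representative of an element of $\mathcal A_{n+1}$. They vanish if that element is zero.*
4. *For $n\ge1$, the group $\kappa_{n+1}(\mathcal F_n)$ has infinite rank. Hence so does $\ker(\mathcal A_{n+1}\to\mathcal A_n)$.*

**Theorem B.** *The kernel and the cokernel of Powell's homomorphism $\mathcal C/\mathcal F_{1.5}\to\mathcal{AC}_2$ both have infinite rank. In particular, there are $(1)$-solvable knots $K_p$, one for each prime $p\ge5$, such that:*

1. *$K_p$ vanishes in $\mathcal A_2$ and in $\mathcal{AC}_2$;*
2. *the $K_p$ are linearly independent in $\mathcal C/\mathcal F_{1.5}$;*
3. *the Casson–Gordon invariant $\tau(K_p,\chi)$ is nonzero for every nontrivial character $\chi$ on the first homology $(\mathbb Z/p)^2$ of the double branched cover.*

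Theorem A establishes Powell's conjectural picture, with two changes to the definition he sketched. The longitude is part of the data, as he anticipated. His auxiliary consistency isomorphisms are replaced by a canonical map. We state the vanishing of the COT obstructions directly, without packaging them in a pointed set. Theorem B concerns his own group $\mathcal{AC}_2$. We do not decide whether $\ker\kappa_{n+1}=\mathcal F_{n.5}$ for $n\ge2$.

**Sources of ideas.** Section 4 adapts Powell's algebraic surgery argument, and Section 5 adapts [COT1]. Section 6 uses Cheeger–Gromov bounds as in [CT], unlocalised Blanchfield forms as in [CHL1], and localisation at a polynomial as in [CHL2]. Section 7 exploits integer torsion in the Alexander module of a 4-manifold, a difficulty emphasised by Friedl [F]. Its cancellation of conjugate modifications is in the spirit of Cochran–Davis [CD].

## 2. Conventions and consistency

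Write $X_K$ for the exterior of $K$, $M_K$ for its zero surgery, $U$ for the unknot, and $\Lambda=\mathbb Z[t^{\pm1}]$. Thus $M_K=X_K\cup -X_U$.

If $K$ is $(n.5)$-solvable, then $M_K$ bounds a spin 4-manifold $W$ with $H_1(M_K)\cong H_1(W)$, $H_2(W)\cong\mathbb Z^{2r}$ and $H_3(W)=0$. Moreover, with $\pi=\pi_1W$, there are classes
$$l_1,\dots,l_r\in H_2(W;\mathbb Z[\pi/\pi^{(n+1)}]),\qquad d_1,\dots,d_r\in H_2(W;\mathbb Z[\pi/\pi^{(n)}])$$
with $\lambda(l_i,l_j)=0$ over the first ring and $\lambda(l_i,d_j)=\delta_{ij}$ over the second. We call $W$ an $(n.5)$-solution.

Our complexes, apart from resolutions, are finite, free, and in nonnegative degrees. A *Poincaré pair* is a symmetric Poincaré pair in the sense of Ranicki. We use the following standard facts [R1, R2].

- Compact oriented manifolds over $BG$ give Poincaré pairs over $\mathbb ZG$, naturally for degree one maps.
- Poincaré pairs can be glued along common parts of their boundaries. The underlying complex is the homotopy pushout. Gluing is associative up to equivalence and is compatible with gluing manifolds.
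- A Poincaré pair $Y$ has a cylinder, with underlying complex $Y$ and boundary $Y\cup_{\partial Y}-Y$.

Extensions of scalars are usually omitted from the notation.

An *augmentation* of a $\mathbb ZG$-complex $C$ is a chain map $C\to\mathbb Z$. It lifts, uniquely up to homotopy, to a free resolution of $\mathbb Z$. This gives maps
$$h:H_i(C;A)\longrightarrow H_i(G;A),$$
natural in $C$, $G$ and the coefficient module $A$. Chain complexes of spaces carry their usual augmentations. Structure maps between augmented complexes are required to preserve the augmentations.

**Definition.** An augmented complex $C$ is *connected* if $H_0(C)\to\mathbb Z$ is an isomorphism. It is *$n$-consistent* if, in addition,
$$h:H_1(C;\mathbb Z[G/G^{(n)}])\longrightarrow H_1(G;\mathbb Z[G/G^{(n)}])=G^{(n)}/G^{(n+1)}$$
is an isomorphism.

By the Hurewicz theorem, $C(X;\mathbb ZG)$ is $n$-consistent when $X$ is connected and $G$ is $\pi_1X$ or $\pi_1X/(\pi_1X)^{(n+1)}$.

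**Lemma 2.1.** *If $C$ is connected, then $h$ is bijective on $H_0$ and onto on $H_1$, for all $A$. If $C$ is $n$-consistent, then $h$ is bijective on $H_1$ whenever $G^{(n)}$ acts trivially on $A$.*

*Proof.* The cone of the map to the resolution is a free complex with no homology in degrees at most one. This remains true with any coefficients, which proves the first claim.

For the second, put $R=\mathbb Z[G/G^{(n)}]$ and $H_i=H_i(C;R)$. Compare the natural exact sequence
$$\operatorname{Tor}_2^R(A,H_0)\to A\otimes_RH_1\to H_1(C;A)\to\operatorname{Tor}^R_1(A,H_0)\to0$$
with the same sequence for the resolution, and apply the five lemma. ∎

In particular, $(n+1)$-consistency implies $n$-consistency.

**Lemma 2.2 (gluing).** *Let $G$ be the pushout of homomorphisms $G_1\leftarrow G_0\to G_2$, not necessarily injective. Let $C_i$ be connected $\mathbb ZG_i$-complexes, with maps $C_1\leftarrow C_0\to C_2$ over these homomorphisms. If $C_1$ and $C_2$ are $n$-consistent, then so is their homotopy pushout $C$ over $\mathbb ZG$.*

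*Proof.* Let $B$ be the double mapping cylinder of $BG_1\leftarrow BG_0\to BG_2$. Since $\pi_1B=G$, we have $H_i(B;A)=H_i(G;A)$ for $i\le1$.

The maps from the $C_i$ to resolutions commute with the structure maps up to homotopy. They therefore give a map from
$$H_1(C_0)\to H_1(C_1)\oplus H_1(C_2)\to H_1(C)\to H_0(C_0)\to H_0(C_1)\oplus H_0(C_2)\to H_0(C)\to0$$
to the Mayer–Vietoris sequence of $B$, with any coefficients $A$. Taking $A=\mathbb ZG$ shows that $C$ is connected.

Now take $A=\mathbb Z[G/G^{(n)}]$, on which each $G_i^{(n)}$ acts trivially. By Lemma 2.1 the first comparison map is onto, and the second, fourth and fifth are bijective. So the third is bijective. ∎

## 3. The groups $\mathcal A_{n+1}$

Fix $n\ge0$. A commuting pair $(m,\ell)$ in $G$ defines the Poincaré complex $C(\mathbb T;\mathbb ZG)$ of the oriented torus, and a meridian map $C(S^1;\mathbb ZG)\to C(\mathbb T;\mathbb ZG)$. A complex receiving a map from the torus complex is a *homology circle* if the composite from $C(S^1;\mathbb ZG)$ is an isomorphism on $H_*(-;\mathbb Z)$.

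**Definition.** An *algebraic knot of order $n+1$* is a tuple $x=(G,m,\ell,Y)$ in which:

- $G$ is a finitely generated group, and $m\in G$ commutes with $\ell\in G^{(1)}$;
- $Y$ is a 3-dimensional Poincaré pair over $\mathbb ZG$ with boundary $C(\mathbb T;\mathbb ZG)$;
- $Y$ is an $n$-consistent homology circle.

A *concordance* from $x_0$ to $x_1$ consists of a finitely generated group $G$, homomorphisms $G_i\to G$ that agree on $(m,\ell)$, and a 4-dimensional Poincaré pair $V$ over $\mathbb ZG$. We require that $\partial V=Y_0\cup_{\mathbb T}-Y_1$ and that $V$ be an $n$-consistent homology circle.

In both cases, Lemma 2.1 shows that $H_1(G;\mathbb Z)$ is infinite cyclic, generated by $m$.

A knot gives an algebraic knot of every order: take its group, meridian and longitude, and the chain complex of the universal cover of $X_K$.

Let $\Pi$ be a disc with two holes, so that $\pi_1(S^1\times\Pi)=\langle m\rangle\times F(\ell_1,\ell_2)$. Define
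$$x_1\#x_2=\big(G_1*_{\langle m\rangle}G_2,\ m,\ \ell_1\ell_2,\ Y_1\cup C(S^1\times\Pi)\cup Y_2\big).$$
The space $S^1\times\Pi$ is homotopy equivalent to the union of its inner boundary tori along a meridian. Hence the new complex is equivalent to $Y_1\cup_{C(S^1)}Y_2$. It is a homology circle by Mayer–Vietoris, and it is $n$-consistent by Lemma 2.2.

Define $-x=(G,m,\ell^{-1},-Y)$, reparametrising the torus by reflection of the longitude.

**Proposition 3.1.** *Concordance is an equivalence relation. Its classes form an abelian group $\mathcal A_{n+1}$ under $\#$.*

*Proof.* Call two algebraic knots isomorphic if they are related by a group isomorphism preserving $(m,\ell)$ and an equivalence of Poincaré pairs relative to the torus. Cylinders show that isomorphic algebraic knots are concordant. Changing the sign of $V$ gives symmetry.

For transitivity, glue concordances $V$ and $V'$ along the common complex $Y_1$, over the pushout of their groups along $G_1$. The union is a homology circle by Mayer–Vietoris, and is $n$-consistent by Lemma 2.2.

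Concordances $V_1,V_2$ give a concordance $V_1\cup C(S^1\times\Pi\times I)\cup V_2$ between the sums. Its underlying complex is equivalent to $V_1\cup_{C(S^1)}V_2$, so the same two arguments apply. Thus $\#$ is defined on classes.

Both bracketings of a triple sum are obtained by gluing the three complexes to $S^1\times(\text{disc with three holes})$. This gives associativity.

A half twist of $\Pi$ fixes the outer boundary and exchanges the holes. It gives an isomorphism $x_1\#x_2\cong x_2\#x_1$. On groups this is the identity on $G_1$ and conjugation by $\ell_1^{-1}$ on $G_2$, which sends $\ell_1\ell_2$ to $\ell_2\ell_1$.

Gluing $X_U$ to one boundary torus of $S^1\times\Pi$ gives $\mathbb T\times I$. Therefore $U$ is a unit.

Finally, map the group of $x\#-x$ to $G$ by the fold map, which kills its longitude. By the same observation, the union of the complex of $x\#-x$ with $-C(X_U)$ becomes $Y\cup_{\mathbb T}-Y$. The cylinder on $Y$ is then a concordance from $x\#-x$ to $U$. ∎

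Forgetting one level of consistency gives $\mathcal A_{n+2}\to\mathcal A_{n+1}$. Since $X_{K\#K'}=X_K\cup(S^1\times\Pi)\cup X_{K'}$, the map from knots to $\mathcal A_{n+1}$ is a monoid homomorphism.

## 4. Solvable knots vanish

**Lemma 4.1.** *Let $\pi_1M_K\to G$ be a homomorphism to a finitely generated group. Let $W$ be an $n$-consistent 4-dimensional Poincaré pair over $\mathbb ZG$ with boundary $C(M_K;\mathbb ZG)$. Suppose that $H_1(W;\mathbb Z)=\mathbb Z$ is generated by the meridian, that $H_2(W;\mathbb Z)=\mathbb Z^{2r}$, and that the higher integral homology vanishes.*

*Suppose there are $l_1,\dots,l_r\in H_2(W;\mathbb ZG)$ and $d_1,\dots,d_r\in H_2(W;\mathbb Z[G/G^{(n)}])$ such that $\lambda(l_i,l_j)=0$ and the matrix $(\lambda(l_i,d_j))$ is invertible. Then $K$ vanishes in $\mathcal A_{n+1}$.*

*Proof.* Put $F=(\mathbb ZG)^r$. Cycles representing the $l_i$ give $l:F\to W_2$. Their Poincaré dual relative cocycles give $l^!:W_2\to F^*$, and $l^!l=0$.

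These cocycles define a chain map from the algebraic Thom complex $W/\partial W$ to $F^*$, placed in degree two. The symmetric structure pushes forward to the matrix $(\lambda(l_i,l_j))=0$. So this map is data for algebraic surgery.

Algebraic surgery preserves the boundary [R1, I, Proposition 4.1]. Taking the Poincaré thickening of the result, as in [P1, Chapter 9], gives a Poincaré pair $V$ with the same boundary as $W$. Up to equivalence and signs, it agrees with $W$ except for the terms
$$W_3\oplus F\xrightarrow{(\partial,\;l)}W_2\xrightarrow{(\partial,\;l^!)^T}W_1\oplus F^*.$$
Let $W'\subset V$ be the subcomplex omitting $F$. The maps $V\leftarrow W'\to W$ are isomorphisms on $H_0$, so $V$ is connected.

Take coefficients in $R=\mathbb Z[G/G^{(n)}]$ or in $R=\mathbb Z$. There is an exact sequence
$$0\to H_2(W';R)\to H_2(W;R)\xrightarrow{l^!}R^r\to H_1(W';R)\to H_1(W;R)\to0.$$
The classes $d_j$ show that $l^!$ is onto. Hence $H_1(V;R)\cong H_1(W';R)\cong H_1(W;R)$. These isomorphisms commute with $h$, so $V$ is $n$-consistent.

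Over $\mathbb Z$ the $l_i,d_j$ have unimodular intersection matrix, so they form a basis of $H_2(W;\mathbb Z)$. Thus the $l_i$ form a basis of $H_2(W';\mathbb Z)$, and $H_i(V;\mathbb Z)=0$ for $i\ge2$.

By duality $H_0(V,\partial V;\mathbb Z)=H^4(V;\mathbb Z)=0$. We may therefore choose the sign of the augmentation of $V$ so that it extends that of the boundary. By naturality of $h$, the meridian generates $H_1(V;\mathbb Z)=H_1(G;\mathbb Z)$. So $V$ is a concordance from $K$ to $U$. ∎

**Proof of Theorem A(1).** Apply Lemma 4.1 to an $(n.5)$-solution, with $G=\pi/\pi^{(n+1)}$. Slice knots are $(n.5)$-solvable, so the monoid homomorphism of Section 3 descends to $\mathcal C$, and then to $\mathcal C/\mathcal F_{n.5}$. ∎

## 5. Extracting the obstructions

Let $\Gamma$ be a poly-torsion-free-abelian (PTFA) group, and let $\mathcal K$ be the Ore field of $\mathbb Q\Gamma$. We quote two facts.

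- If a finite free $\mathbb Q\Gamma$-complex is acyclic with $\mathbb Q$ coefficients, then it is acyclic with $\mathcal K$ coefficients [COT1, Proposition 2.10].
- The $L^2$-signature of a nonsingular Hermitian form over $\mathbb Q\Gamma$ equals the signature of its augmentation. This is [COT1, Proposition 5.12], which rests on the Higson–Kasparov theorem.

For an algebraic knot $x=(G_x,m,\ell,Y)$, put $\bar G_x=G_x/\langle\!\langle\ell\rangle\!\rangle$. Let $N=Y\cup_{\mathbb T}-C(X_U)$, a complex over $\mathbb Z\bar G_x$. It is $n$-consistent by Lemma 2.2.

Let $\phi:\bar G_x\to\Gamma$ satisfy $\phi(m)\ne1$. The meridian circle is then $\mathcal K$-acyclic, and so is the torus. Applying the first fact to the cone of the meridian map shows that every homology circle is $\mathcal K$-acyclic. Hence so is $N$.

Let $\mathcal R$ be $\mathbb Q\Gamma$ or an Ore localisation of it preserved by the involution. Duality and the Bockstein give an isomorphism
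$$D:H_1(N;\mathcal R)\cong H^2(N;\mathcal R)\cong H^1(N;\mathcal K/\mathcal R).$$
The Blanchfield form is $\mathrm{Bl}(a,b)=\langle Da,b\rangle$.

**Lemma 5.1.** *Suppose that $N$ bounds an augmented Poincaré pair $V$ over $\mathbb Z\Gamma$ which is a homology circle. Put $P=\ker(H_1(N;\mathcal R)\to H_1(V;\mathcal R))$.*

1. *$D(P)$ is the image of $H^1(V;\mathcal K/\mathcal R)$. Consequently $\mathrm{Bl}(P,P)=0$.*
2. *If $\mathcal R$ is a principal ideal domain, then $P=P^\perp$.*
3. *If $x$ comes from a knot $K$, then the von Neumann invariant $\rho(M_K,\phi)$ is zero.*

*Proof.* Since $V$ is $\mathcal K$-acyclic, we have $H_2(V,N;\mathcal R)\cong H^2(V;\mathcal R)\cong H^1(V;\mathcal K/\mathcal R)$. Under these isomorphisms and $D$, the boundary map to $H_1(N;\mathcal R)$ becomes restriction, up to sign. This proves (1).

In (2), the module $\mathcal K/\mathcal R$ is injective. So $H^1(-;\mathcal K/\mathcal R)=\operatorname{Hom}(H_1(-;\mathcal R),\mathcal K/\mathcal R)$, and a character extends over $V$ exactly when it kills $P$. Now apply (1).

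For (3), the map $h:H_3(M_K;\mathbb Z)\to H_3(\Gamma;\mathbb Z)$ factors through $H_3(V;\mathbb Z)=0$. Since $\Omega_3^{SO}(B\Gamma)=H_3(\Gamma;\mathbb Z)$, the manifold $M_K$ bounds a 4-manifold $W$ over $\Gamma$.

Put $Z=C(W)\cup_N-V$. Over $\mathbb Q\Gamma$, surgery below the middle dimension makes $Z$ cobordant to a nonsingular form. So its $L^2$-signature equals its ordinary signature.

With either $\mathbb Q$ or $\mathcal K$ coefficients, $H_2(Z,W)=H_2(V,N)=0$. Thus $H_2(W)\to H_2(Z)$ is onto, and it preserves intersections. The two signatures of $W$ therefore equal those of $Z$. Their difference is $\rho(M_K,\phi)$, which is consequently zero. ∎

**Proof of Theorem A(2).** Take $\Gamma=\mathbb Z$. The modules $H_*(N;\Lambda)$ are torsion, $H_0(N;\Lambda)=\mathbb Z$, and $1-t$ is invertible on $H=H_1(N;\Lambda)=H_1(Y;\Lambda)$. Universal coefficients give $H^2(N;\Lambda)\cong\operatorname{Ext}^1_\Lambda(H,\Lambda)$. So $N$ has a nonsingular integral Blanchfield form.

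This form is Hermitian and additive under $\#$, and the Witt group $\mathcal{AC}_1$ of integral Blanchfield forms injects into the rational one; see [P1, Propositions 10.2 and 10.10] and their proofs. By Lemma 5.1(2), its Witt class defines a homomorphism $\mathcal A_{n+1}\to\mathcal{AC}_1$. On knots this is Levine's map.

Now let $(G,V)$ be a concordance of order two from $K$ to $U$. Put $H'=G^{(1)}/G^{(2)}$, so that $G/G^{(2)}=\mathbb Z\ltimes H'$. The module $H'\cong H_1(V;\Lambda)$ is finitely generated, and $1-t$ acts invertibly on it.

Powell's relation [P1, Definition 8.3] requires such a module, which may have $\mathbb Z$-torsion. It also requires a homology circle over $\mathbb Z[\mathbb Z\ltimes H']$ with boundary $C(X_K)\cup-C(X_U)$, and an isomorphism $\xi':H'\to H_1(V;\Lambda)$ compatible with the Hurewicz isomorphism of $K$. Take $V$ and $\xi'=h^{-1}$. Compatibility is the naturality of $h$. ∎

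**Proof of Theorem A(3).** Recall the tower of [COT1, §3]:
$$\Gamma_0=\mathbb Z,\qquad \mathcal R_k=\mathbb Q\Gamma_k\,(\mathbb Q\Gamma_k^{(1)}\setminus0)^{-1},\qquad\Gamma_{k+1}=(\mathcal K_k/\mathcal R_k)\rtimes\Gamma_k.$$
Here $\Gamma_k$ is PTFA with Ore field $\mathcal K_k$, $\Gamma_k^{(k+1)}=1$, and $\mathcal R_k$ is a principal ideal domain.

Start with the abelianisation $\phi_0:\bar G_x\to\Gamma_0$. Given $\phi_k$ with $k<n$, Lemma 2.1 and the injectivity of $\mathcal K_k/\mathcal R_k$ give
$$H_1(N;\mathcal R_k)\cong H^1(N;\mathcal K_k/\mathcal R_k)\cong H^1(\bar G_x;\mathcal K_k/\mathcal R_k).$$
So each element of $H_1(N;\mathcal R_k)$ determines a lift $\phi_{k+1}$, up to conjugacy.

As in [P1], the obstruction $\mathcal B(\phi_k)$ is the class of $N$ in $L^4(\mathbb Q\Gamma_k,\mathbb Q\Gamma_k\setminus0)$. This is the group of $\mathcal K_k$-acyclic 3-dimensional Poincaré complexes modulo $\mathcal K_k$-acyclic cobordism.

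Call $\phi_n$ *unobstructed* if $\mathcal B(\phi_n)=0$. For $k<n$, call $\phi_k$ unobstructed if $\mathcal B(\phi_k)=0$ and there is a submodule $P=P^\perp$ of $H_1(N;\mathcal R_k)$ all of whose elements determine unobstructed lifts. The COT obstructions *vanish* if $\phi_0$ is unobstructed.

Let $(G,V)$ be a concordance from $x$ to $U$. We show by downward induction that every $\phi_k$ that extends over $G$ is unobstructed. The pair $V$ shows that $\mathcal B(\phi_k)=0$. For $k<n$, take $P$ from Lemma 5.1. Each class in $D(P)$ extends to $H^1(V;\mathcal K_k/\mathcal R_k)$, which equals $H^1(G;\mathcal K_k/\mathcal R_k)$ by consistency. So the corresponding lift extends over $G$, and the induction applies.

Finally, $\phi_0$ extends over $G$. For knots, the $\rho$-invariants of all the representations that extend vanish as well, by Lemma 5.1(3). ∎

## 6. Infinite rank at every order

Fix $n\ge1$. Write $\rho_0(J)$ for the average of the Levine–Tristram signatures of $J$. We use three published results.

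- **(a)** Infecting a slice knot $S$ by an Arf invariant zero knot, along an unknotted curve in $\pi_1(M_S)^{(n)}$, gives an $(n)$-solvable knot [COT2, Proposition 3.1].
- **(b)** Let $K$ be obtained from $S$ by infection by knots $J_i$ along a trivial link. Let $\phi$ be a PTFA representation of $\pi_1M_K$ under which each $\pi_1X_{J_i}$ has nontrivial abelian image. Then $\rho(M_K,\phi)=\rho(M_S,\phi')+\sum\rho_0(J_i)$ for an induced representation $\phi'$ [CHL1, Lemma 2.3].
- **(c)** There is a universal constant $C_0$ with $|\rho(M_S,\phi')|\le C_0\,c(S)$ for all $S$ and $\phi'$, where $c$ is crossing number [Cha, Theorem 1.9].

For an odd prime $p$, let $T_p$ be the $(2,p)$ torus knot and put $R_p=T_p\#-T_p$. The Alexander module of $T_p$ is $\Lambda/(\Delta_p)$, where $\Delta_p=(t^p+1)/(t+1)$ is irreducible.

Choose a null-homologous curve $\eta_p\subset X_{R_p}$ representing a generator of the module of the first summand. By crossing changes we may take it to be unknotted in $S^3$. By nonsingularity, $\mathrm{Bl}(\eta_p,\eta_p)$ has exact denominator $\Delta_p$.

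Let $R_p(J)$ denote infection by $J$ along $\eta_p$. The $n$-fold iterate $S_p=R_p^n(U)$ is slice. Choose $J_p$ with Arf invariant zero and $\rho_0(J_p)>C_0\,c(S_p)$; a suitable sum of trefoils will do. Put $E_p=R_p^n(J_p)$.

There are nested knot exteriors
$$X_{E_p}=X_0\supset X_1\supset\dots\supset X_n=X_{J_p}.$$
The meridian $m_k$ normally generates $\pi_1X_k$. For $k\ge1$ it is the copy of $\eta_p$ in $X_{k-1}$. It is null-homologous there, and its Blanchfield self-linking there is $\mathrm{Bl}(\eta_p,\eta_p)$. The same nesting for $S_p$ shows that its infection curve lies in the $n$th derived subgroup. So $E_p\in\mathcal F_n$ by (a).

**Proof of Theorem A(4).** We show that the $\kappa_{n+1}(E_p)$ are linearly independent. Suppose that $\sum a_q\kappa_{n+1}(E_q)=0$ with $a=a_p>0$. Put
$$K=\#^aE_p,\qquad L=\#_{q\ne p}(-a_q)E_q,\qquad L_0=\#_{q\ne p}(-a_q)S_q.$$
There is an algebraic concordance $(G_1,V_1)$ from $K$ to $L$. Let $W_0$ be the exterior of a concordance from $L_0$ to $U$. Collapsing each copy of $X_{J_q}$ to a solid torus gives a degree one map $f:X_L\to X_{L_0}$ that is the identity on the boundary.

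Use $f$ to form
$$G=G_1*_{\pi_1X_L}\pi_1W_0,\qquad V=V_1\cup_{C(X_L)}C(W_0).$$
By Mayer–Vietoris and Lemma 2.2, $V$ is an $n$-consistent homology circle. It need not be Poincaré over $\mathbb ZG$.

*Step 1: a normal series.* Set $G_{[0]}=G$, $G_{[1]}=G^{(1)}$, and for $k\ge1$
$$G_{[k+1]}=\ker\big(G_{[k]}\to H_1(G;\mathcal S_k)\big).$$
Here $\mathcal S_1$ is $\mathbb Q[t^{\pm1}]$ localised at the prime $(\Delta_p)$, and $\mathcal S_k=\mathbb Q[G/G_{[k]}]$ for $k\ge2$. The successive quotients are torsion-free abelian, so $G^{(k)}\subset G_{[k]}$ and $\Gamma=G/G_{[n+1]}$ is PTFA. By Lemma 2.1,
$$H_1(V;\mathcal S_k)\cong H_1(G;\mathcal S_k)\qquad(1\le k\le n).\tag{1}$$

*Step 2: the other summands disappear.* In a summand $\pm E_q$ of $L$, the class of $m_1$ is killed by $\Delta_q$, which is a unit of $\mathcal S_1$. So $m_1\in G_{[2]}$. Inductively, $\pi_1X_k$ maps into $G_{[k+1]}$. In particular $\pi_1X_{J_q}$ dies in $\Gamma$.

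The collapse of $X_{J_q}$ is an integral homology equivalence. By Mayer–Vietoris, $f$ is therefore an equivalence of Poincaré pairs over $\mathbb Z\Gamma$. So, over $\mathbb Z\Gamma$, the complex $V$ is a Poincaré pair with boundary $C(M_K)$. Lemma 5.1 gives
$$\rho(M_K,\phi)=0,\qquad \phi:\pi_1M_K\to\Gamma.\tag{2}$$

*Step 3: every copy of $J_p$ survives.* In each summand of $K$, we claim that $m_k\in G_{[k]}\setminus G_{[k+1]}$ for $0\le k\le n$. This is clear for $k=0$.

Assume it for $k-1$. Then $\pi_1X_{k-1}\to G/G_{[k]}$ is abelianisation followed by the injection $t\mapsto m_{k-1}$. Hence $m_k\in G_{[k]}$.

The cycle $\Delta_p(t)m_k$ bounds a 2-chain in the infinite cyclic cover of $X_{k-1}$. We can use this chain to compute the self-linking of $m_k\in H_1(M_K;\mathcal S_k)$. The result is the image of $\mathrm{Bl}(\eta_p,\eta_p)$ under
$$\mathbb Q(t)/\mathbb Q[t^{\pm1}]\longrightarrow\mathcal K/\mathcal S_k,$$
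where $\mathcal K$ is the Ore field of $\mathbb Q[G/G_{[k]}]$.

For $k=1$ this image is nonzero, because the denominator is $\Delta_p$. For $k\ge2$ the map is injective, because $\mathcal S_k$ is a free $\mathbb Q[t^{\pm1}]$-module with a basis containing $1$.

By Lemma 5.1(1), $m_k$ is nonzero in $H_1(V;\mathcal S_k)$. By (1), $m_k\notin G_{[k+1]}$. This proves the claim.

*Step 4.* Each copy of $\pi_1X_{J_p}$ thus has nontrivial abelian image in $\Gamma$. By (b), (c) and subadditivity of crossing number,
$$\rho(M_K,\phi)\ge a\,\rho_0(J_p)-a\,C_0\,c(S_p)>0.$$
This contradicts (2), so the classes are independent. They vanish in $\mathcal A_n$ because $\mathcal F_n\subset\mathcal F_{(n-1).5}$. ∎

## 7. The kernel of Powell's homomorphism

We build a homology circle bounded by $M_{R_p}$ in which one Alexander class $\beta$ has finite order and another class $\alpha$ becomes divisible by $1-t^2$. Each property lets us modify $R_p$ without changing its class in $\mathcal A_2$. Together, the two modifications make the Casson–Gordon signatures of all nontrivial characters of the double cover positive.

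### 7.1 An obstruction to $(1.5)$-solvability

Fix a transcendental number $z$ with $|z|=1$ and $\operatorname{Re}z^2>0$. Let $p$ be an odd prime, $H$ a $\Lambda$-module, and $\chi$ a character of $H/(t+1)H$ of $p$-power order. Define $\varrho_\chi:\mathbb Z\ltimes H\to \mathrm U(2)$ by
$$t\mapsto z\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad y\mapsto\begin{pmatrix}\chi(y)&0\\0&\overline{\chi(y)}\end{pmatrix}\quad(y\in H).$$

For any finite free complex $C$ over $\mathbb Z[\mathbb Z\ltimes H]$,
$$\dim H_i(C;\varrho_\chi)\le2\dim H_i(C;\mathbb F_p(t))\le2\dim H_i(C;\mathbb F_p).\tag{3}$$
Indeed, the twisted differentials have entries in the Laurent polynomial ring $\mathbb Z[\zeta][z^{\pm1}]$, with $\zeta\ne1$ a root of unity of $p$-power order. Modulo $1-\zeta$, the representation becomes the sum of $t\mapsto z$ and $t\mapsto-z$ over $\mathbb F_p[z^{\pm1}]$. Ranks of matrices can only drop under this reduction, and again on setting $t=1$.

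When $H$ is the Alexander module of $K$, let $\sigma(K,\chi)$ be the Atiyah–Patodi–Singer invariant of $(M_K,\varrho_\chi)$. We normalise it to equal $\operatorname{sign}_{\varrho_\chi}W-2\operatorname{sign}W$ whenever $(M_K,\varrho_\chi)$ bounds $W$.

The representation $\varrho_\chi$ is induced from a character of the double cover. When $K$ has signature zero, $\sigma(K,\chi)$ is the signature at $z^2$ of the Casson–Gordon invariant $\tau(K,\chi)$; see [F].

Since the Alexander polynomial of $K$ is nonzero modulo $p$, inequality (3) gives $H_*(M_K;\varrho_\chi)=0$.

Clearly $\sigma(-K,\chi)=-\sigma(K,\chi)$. The invariant is also additive under connected sum. To see this, take the standard cobordism to $M_{K\#K'}$, made by gluing $M_K\times I$ to $M_{K'}\times I$ along solid tori with meridional cores. It is acyclic with twisted coefficients, and its ordinary second homology comes from its boundary. So both of its signatures vanish.

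The following is a form of the Casson–Gordon obstruction (compare [COT1, §9]). We give a direct proof.

**Lemma 7.1.** *If $K$ is $(1.5)$-solvable and the odd prime $p$ divides $|H/(t+1)H|$, then $\sigma(K,\chi)=0$ for some nontrivial $\chi$ of $p$-power order.*

*Proof.* Let $W$ be a $(1.5)$-solution, with Alexander module $H'$. Let $V$ be the homology circle produced from it by Lemma 4.1, and put $M=M_K$.

Let $O=\mathbb Z_{(p)}$, with $t$ acting as $-1$. Since $t-1$ is a unit of $O$, we have $H_1(M;O)=H\otimes_\Lambda O\ne0$ and $H_1(V;O)=H'\otimes_\Lambda O$.

With coefficients $\mathbb Z$ and $t=-1$, the pair $(V,S^1)$ is acyclic modulo $2$. Hence $H_*(V;O)$ is finite, and by duality so is $H_*(M;O)$. Thus $H^2(-;O)=\operatorname{Ext}(H_1(-;O),O)$ for both.

Suppose that $H_1(M;O)\to H_1(V;O)$ were zero. Then $H^2(V;O)\to H^2(M;O)$ would be zero, and so would its Poincaré dual $H_2(V,M;O)\to H_1(M;O)$. Exactness would force $H_1(M;O)=0$, a contradiction. So some $p$-power order character of $H'/(t+1)H'$ restricts to a nontrivial $\chi$, and $\varrho=\varrho_\chi$ extends over $W$.

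The form on $H_2(W;\varrho)$ is nonsingular, as the boundary is acyclic. We have $H_0(W;\varrho)=H_4(W;\varrho)=0$, and $W$ has Euler characteristic $2r$. Therefore $\dim H_2(W;\varrho)\ge4r$.

The classes $l_i$ span an isotropic subspace of $H_2(W;\varrho)$. Attach algebraic 3-cells to $C(W)$ along them. The resulting complex has $\dim H_2(-;\mathbb F_p)=r$, so by (3) the isotropic subspace has codimension at most $2r$.

The twisted signature of $W$ is therefore zero. So is its ordinary signature, and hence $\sigma(K,\chi)=0$. ∎

### 7.2 A homology circle with torsion

Fix a prime $p\ge5$. Write $R=R_p$, $\Delta=\Delta_p$, and $H=H_1(M_R;\Lambda)\cong(\Lambda/\Delta)^2$. Note that $\Delta(1)=1$ and $\Delta(-1)=p$, so $H/(t+1)H\cong\mathbb F_p^2$.

**Proposition 7.2.** *The manifold $M_R$ bounds a 4-manifold $W$ with the integral homology of a circle, generated by the meridian, having the following property. Let $j:H\to H'=H_1(W;\Lambda)$ be induced by inclusion. There are $\alpha,\beta\in H$ spanning $H/(t+1)H$ such that*
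$$j(\alpha)\in(1-t^2)H',\qquad p\,j(\beta)=0.$$

*Proof.* The exterior of $T_p$ is the mapping torus of a homeomorphism of order $2p$ of its fibre $F$. The resulting action of $\mathbb Z/2p=\langle t\rangle$ is free away from finitely many points. So $X_{T_p}\times I$, whose boundary is $M_R$, is the mapping torus of $t$ on the handlebody $\Sigma_0=F\times I$. We have $H_1(\partial\Sigma_0)=H$ and $H_1(\Sigma_0)=\Lambda/\Delta$.

Put
$$\Lambda_p=\Lambda/(t^{2p}-1),\qquad \nu=\frac{t^{2p}-1}{\Delta}=(t+1)^2\Delta-2(t+1).$$

Choose a framed knot $\gamma\subset\Sigma_0$, disjoint from its translates, that represents a generator of $H_1(\Sigma_0)$ over $\Lambda$. Let $\mu$ and $\gamma^+$ be its meridian and framing curve. Let $E$ be the exterior of its orbit. Since $H_2(\Sigma_0)=0$, there is an exact sequence
$$0\to\Lambda_p\,\mu\to H_1(E)\to H_1(\Sigma_0)\to0.$$
Choose $\beta_0\in H$ mapping to $[\gamma]$. Then $\beta_0-\gamma^+=f\mu$ in $H_1(E)$, for a unique $f\in\Lambda_p$.

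Changing the framing adds any chosen integer to $f$. An equivariant crossing change between $\gamma$ and $t\gamma$ adds $\pm(t+t^{-1})$, with either sign available. Since $4$ is invertible modulo $p$, we can arrange that
$$f(1)=1,\qquad f(-1)\equiv0\pmod p.$$

By Lefschetz duality, $H_2(\Sigma_0,\partial\Sigma_0)\cong\operatorname{Hom}_{\mathbb Z}(\Lambda_p/\Delta,\mathbb Z)$. Hence the map $S\mapsto\sum_g(S\cdot g\gamma)g$ identifies $H_2(\Sigma_0,\partial\Sigma_0)$ with the annihilator of $\Delta$ in $\Lambda_p$, which is $\nu\Lambda_p$.

Let $S$ correspond to $\nu$, and put $\alpha=\partial S$. Then $\alpha$ generates $\ker(H\to H_1(\Sigma_0))$, so $\alpha$ and $\beta_0$ generate $H$. With $\mu$ suitably oriented, $\alpha=\nu\mu$ in $H_1(E)$.

Perform equivariant surgery on the orbit of $\gamma$ to obtain $\Sigma$. Let $W$ be the mapping torus of $t$ on $\Sigma$. Then $\partial W=M_R$, and $H'=H_1(\Sigma)=H_1(E)/\Lambda_p\gamma^+$ is generated by $\mu$. We have
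$$j(\alpha)=\nu\mu,\qquad j(\beta_0)=f\mu.$$

Since $\Delta\beta_0=0$, we have $\Delta f\mu=0$. As $\Delta(1)f(1)=1$, the element $1-t$ is invertible on $H'$. Hence $H_1(M_R)\to H_1(W)=\mathbb Z$ is an isomorphism. By duality, $H_3(W)=0$ and $H_2(W)$ is free. A mapping torus has Euler characteristic zero, so $H_2(W)=0$.

Since $t+1$ divides $\nu$, we get $j(\alpha)\in(1+t)H'=(1-t^2)H'$.

Because $p$ divides $f(-1)$, we can write $f=(t+1)f_1+b\Delta$ with $b\in\mathbb Z$. Put $\beta_1=2\beta_0+f_1\alpha$. Then
$$j(\beta_1)=(2f+f_1\nu)\mu\in\Delta\Lambda_p\,\mu,$$
so $\nu$ kills $j(\beta_1)$. So does $\Delta$, because $\Delta H=0$. Hence $j(\beta_1)$ is killed by $2(t+1)$, and therefore by $2\Delta(-1)=2p$. Take $\beta=2\beta_1=4\beta_0+2f_1\alpha$. ∎

### 7.3 The knots $K_p$

Write $Q(u,v)=\begin{pmatrix}u&1\\1&v\end{pmatrix}$. The next lemma is a version of Levine's clasp construction [L].

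**Lemma 7.3.** *Let $\Theta$ be a block sum of matrices $\pm Q(e+\bar e,\,e'+\bar e')$ over $\mathbb Z[\pi_1X_R]$, where each $e$ has augmentation zero. There is a framed link in $X_R$, with null-homotopic components, such that:*

- *surgery on $S^3$ along the link gives $S^3$;*
- *in the trace of the surgery on $M_R$, the spheres formed from the handle cores and the null-homotopies have equivariant intersection matrix $\Theta$.*

*Proof.* Start in a ball disjoint from $R$, with a split union of framed Hopf links realising the augmentation of $\Theta$. Each Hopf link has a zero-framed component, so surgery gives $S^3$. It remains to add terms $\pm(g+g^{-1}-2)$ to diagonal entries.

By an isotopy, create two self-clasps of opposite signs on the relevant component, each at the end of a short thin finger. Move one finger by an isotopy of the link in $S^3$, allowing it to cross $R$. Each crossing multiplies the group element of that clasp by a conjugate of a meridian or its inverse, and any conjugate can be obtained. Meridians normally generate $\pi_1X_R$, so we can reach any $g$.

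The framed link is unchanged in $S^3$. In $X_R$, it differs from the previous link by two self-crossing changes of opposite signs, with group elements $g$ and $1$. This changes the chosen diagonal entry by $\pm(g+g^{-1}-2)$ and changes no other entry. ∎

Regard $\alpha$ and $\beta$ as elements of $\mathbb Z\ltimes H=\pi_1X_R/(\pi_1X_R)^{(2)}$, written multiplicatively. For a positive integer $c$, define
$$A_k=Q\big(c(2-\alpha-\alpha^{-1}),\ -\alpha^kt^2-t^{-2}\alpha^{-k}\big),$$
$$B_k=Q\big(2-\beta^k-\beta^{-k},\ 2+\beta^k+\beta^{-k}\big),$$
$$\Theta_1=\bigoplus_{k=1}^{p-1}\big(A_k\oplus-A_0\oplus B_k\big).$$

**Lemma 7.4.** *For large $c$, we have $\operatorname{sign}\varrho_\chi(\Theta_1)>0$ for every nontrivial character $\chi$ of $H/(t+1)H$. For the trivial character the signature is zero.*

*Proof.* For real $u\ge0$ and $v$, the signature of $Q(u,v)$ is nonnegative. It is $0$ if $uv<1$ and $2$ if $uv>1$. Since $\varrho_\chi(t^2)=z^2I$, each $\varrho_\chi(A_k)$ and each $\varrho_\chi(B_k)$ splits into two such real matrices.

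Put $\omega=\chi(\alpha)$. For $A_k$ the entries are
$$u=c|1-\omega|^2,\qquad v=-2\operatorname{Re}(\omega^{\pm k}z^2).$$
As $\operatorname{Re}z^2>0$, the block $A_0$ always has signature zero. So every block of $\Theta_1$ contributes nonnegatively.

If $\omega\ne1$, then $\sum_{k=0}^{p-1}\omega^kz^2=0$. Thus $\operatorname{Re}(\omega^kz^2)<0$ for some $k$ with $1\le k\le p-1$. For large $c$, this $A_k$ has positive signature.

For $B_k$ we have $uv=4\sin^2\theta_k$, where $\chi(\beta)^k=e^{i\theta_k}$. If $\chi(\beta)\ne1$, the average of this quantity over $k$ modulo $p$ is $2$. So some $B_k$ has positive signature.

A nontrivial $\chi$ is nontrivial on $\alpha$ or on $\beta$, which proves the first claim. For trivial $\chi$, every block has $u=0$. ∎

Fix such a $c$. Let $\Theta$ be the sum of $s$ copies of $\Theta_1$, where $s>\max_\chi|\sigma(R,\chi)|$. Lift the group elements to $\pi_1X_R$ and apply Lemma 7.3. The surgery turns $R$ into a knot $K_p\subset S^3$. Let $Z$ be its trace, a cobordism from $M_R$ to $M_{K_p}$ with $\pi_1Z=\pi_1M_R$.

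Over $\Lambda$, every block becomes $\pm Q(0,e'+\bar e')$, which is invertible and hyperbolic. So $H_2(Z;\Lambda)\to H_2(Z,M_{K_p};\Lambda)$ is onto, and $Z$ identifies the Alexander module of $K_p$ with $H$.

Each $\varrho_\chi$ extends over $Z$, and $\operatorname{sign}Z=0$. Therefore
$$\sigma(K_p,\chi)=\sigma(R,\chi)+s\cdot\operatorname{sign}\varrho_\chi(\Theta_1).$$
Also $\sigma(R,1)=0$, since $\varrho_1$ extends over $W$ and $H_2(W;\varrho_1)=0$ by (3). We conclude that
$$\sigma(K_p,1)=0,\qquad\sigma(K_p,\chi)>0\quad\text{for all }\chi\ne1.\tag{4}$$

**Proof of Theorem B(1)–(3).** Let $W'=W\cup_{M_R}Z$. Then $\partial W'=M_{K_p}$ and $\pi_1W'=\pi_1W$, and the spheres of Lemma 7.3 form a basis of $H_2(W';\mathbb Z)$.

The integral form is even and $H_1(W')=\mathbb Z$, so $W'$ is spin. The spheres span a hyperbolic form over $\Lambda$. Hence $K_p$ is $(1)$-solvable. In particular it has signature zero, so (4) proves B(3).

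For B(1), work over $G=\mathbb Z\ltimes H'=\pi_1W'/(\pi_1W')^{(2)}$. We make two observations.

*First, $A_k$ is conjugate to $A_0$ over $\mathbb ZG$.* Write $j(\alpha)=(1-t^2)y$ with $y\in H'$. In $G$ we have
$$y\,t^2\,y^{-1}=j(\alpha)\,t^2,\qquad y\,j(\alpha)\,y^{-1}=j(\alpha).$$
Thus $A_k=y^kA_0y^{-k}$, entry by entry.

Let $e_1,e_2$ and $e_1',e_2'$ be the bases of a block $A_k$ and its partner $-A_0$. The classes $l_i=e_i+y^ke_i'$ have zero mutual intersections. Their intersections with $d_j=e_j$ form the matrix $A_k$, which is invertible over $\Lambda$.

*Second, $B_k$ is invertible over $\mathbb ZG$.* Its entries lie in the commutative ring $\mathbb Z[\langle j(\beta)\rangle]$. Its determinant is $1-w-w^{-1}$, where $w=j(\beta)^{2k}$ satisfies $w^p=1$. Modulo this determinant we have $w^6=1$. Since $p\ge5$, this gives $w=1$, and then $-1=0$. So the determinant is a unit.

Consequently $-B_k$ is the intersection form of a closed 4-dimensional Poincaré complex over $\mathbb ZG$, concentrated in degree two. Add one such complex to $C(W';\mathbb ZG)$ for each block $B_k$. This changes neither the boundary nor $1$-consistency.

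In each $B_k\oplus-B_k$, take the two diagonal classes as $l_i$ and the basis of $B_k$ as $d_i$. All the hypotheses of Lemma 4.1 now hold with $n=1$. So $K_p$ vanishes in $\mathcal A_2$, and hence in $\mathcal{AC}_2$ by Theorem A(2).

For B(2), suppose that $K=\#_qa_qK_q$ is $(1.5)$-solvable, with $a_p\ne0$. Lemma 7.1 gives a nontrivial character $\chi$ of $p$-power order with $\sigma(K,\chi)=0$.

This character is trivial on the summands with $q\ne p$, whose groups are $\mathbb F_q^2$. By additivity and (4),
$$\sigma(K,\chi)=\pm\sum_{i=1}^{|a_p|}\sigma(K_p,\chi_i).$$
Every term is nonnegative and at least one is positive. This is a contradiction. ∎

## 8. The cokernel of Powell's homomorphism

An element of $\mathcal{AC}_2$ is represented by a triple $(H,\mathcal Y,\xi)$ [P1, Definition 6.4]. The top complex $Y$ of the triad $\mathcal Y$ is a projective complex over $\mathbb Z[\mathbb Z\ltimes H]$ with the integral homology of a circle. The map $\xi:H\to H_1(Y;\Lambda)$ is an arbitrary isomorphism.

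A generator of $H^0(Y;\mathbb Z)\cong\mathbb Z$ is an augmentation. It gives $h:H_1(Y;\Lambda)\to H_1(\mathbb Z\ltimes H;\Lambda)=H$. Thus each triple has an endomorphism
$$\varepsilon=h\xi:H\to H,$$
defined up to sign. By naturality of $h$, an equivalence of triples conjugates $\varepsilon$, and the endomorphism of a sum is the direct sum of those of the summands, up to signs. For the triple of a knot, $\varepsilon$ is an automorphism.

Suppose a triple is null-concordant, through data $j_\flat:H\to H'$, $V$ and $\xi'$. Then $P=\ker(j_\flat\otimes\mathbb Q)$ is a metaboliser of its rational Blanchfield form [P1, Theorem 10.11]. Naturality of $h$ and Powell's consistency square give
$$j_\flat\,\varepsilon=\pm(h\xi')\,j_\flat.$$
So $P$ is invariant under $\varepsilon$.

For a knot $J$, let $\widehat J$ be the triple obtained from that of $J$ by extending scalars along $\mathbb Z\ltimes H\to\mathbb Z\to\mathbb Z\ltimes H$, where the second map is given by the meridian. This preserves the form of the boundary complexes and leaves $\Lambda\otimes Y$ unchanged. So $\widehat J$ is a valid triple, with the same $H$, $\xi$ and Blanchfield form as $J$. Its map $h$ factors through $H_1(\mathbb Z;\Lambda)=0$, so its endomorphism is zero.

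Choose knots $J_1,J_2,\dots$ that are linearly independent in $\mathcal{AC}_1$. Suppose that $\sum a_i[\widehat J_i]=[K]$ in $\mathcal{AC}_2$, for some knot $K$. Then $(\#_ia_i\widehat J_i)\#-K$ is null-concordant.

Its rational Blanchfield form is an orthogonal sum of two parts. The endomorphism $\varepsilon$ is zero on the first part and invertible on the second. The projections onto the two parts are therefore polynomials in $\varepsilon$, so the invariant metaboliser splits as $P=P_1\oplus P_2$.

It follows that $P_1$ is a metaboliser for the form of $\#_ia_iJ_i$. Hence every $a_i$ is zero, and the classes $[\widehat J_i]$ are linearly independent in the cokernel. This completes the proof of Theorem B. ∎

## References

- **[CG]** A. Casson and C. Gordon, *Cobordism of classical knots*, in À la recherche de la topologie perdue, Progr. Math. 62 (1986), 181–199.
- **[Cha]** J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann ρ-invariants*, Comm. Pure Appl. Math. 69 (2016); arXiv:1405.1805.
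- **[CD]** T. Cochran and C. Davis, *Counterexamples to Kauffman's conjectures on slice knots*, Adv. Math. 274 (2015).
- **[CHL1]** T. Cochran, S. Harvey and C. Leidy, *Knot concordance and higher-order Blanchfield duality*, Geom. Topol. 13 (2009); arXiv:0710.3082.
- **[CHL2]** T. Cochran, S. Harvey and C. Leidy, *Primary decomposition and the fractal nature of knot concordance*, Math. Ann. 351 (2011).
- **[COT1]** T. Cochran, K. Orr and P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.
- **[COT2]** T. Cochran, K. Orr and P. Teichner, *Structure in the classical knot concordance group*, Comment. Math. Helv. 79 (2004); arXiv:math/0206059.
- **[CT]** T. Cochran and P. Teichner, *Knot concordance and von Neumann ρ-invariants*, Duke Math. J. 137 (2007).
- **[F]** S. Friedl, *Eta invariants as sliceness obstructions and their relation to Casson–Gordon invariants*, Algebr. Geom. Topol. 4 (2004), 893–934.
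- **[L]** J. Levine, *A characterization of knot polynomials*, Topology 4 (1965).
- **[P1]** M. Powell, *A second order algebraic knot concordance group*, monograph, arXiv:1109.0761.
- **[P2]** M. Powell, *A second order algebraic knot concordance group*, Algebr. Geom. Topol. 12 (2012), 685–751.
- **[R1]** A. Ranicki, *The algebraic theory of surgery I, II*, Proc. London Math. Soc. 40 (1980).
- **[R2]** A. Ranicki, *Exact sequences in the algebraic theory of surgery*, Princeton University Press, 1981.
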